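\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\up}{{+}}
\newcommand{\dn}{{-}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{F\"uredi--Hajnal limits of tree patterns cannot be approximated}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cF$ be a finite set of $0$-$1$ matrices and let $\ex(n,\cF)$ be the largest number of ones in an $n\times n$ matrix avoiding every element of $\cF$. When this function is linear, its leading coefficient $c(\cF)=\lim \ex(n,\cF)/n$ is called the F\"uredi--Hajnal limit of $\cF$. We show that no algorithm computes $c(\cF)$ to within a prescribed error, even when $\ex(n,\cF)$ is known to be linear and every element of $\cF$ is the biadjacency matrix of a tree. The same holds for Tur\'an numbers of finite sets of ordered trees, whereas for unordered trees the Erd\H{o}s--S\'os conjecture gives a closed formula. It follows that there is no computable bound on the rate at which $\ex(n,\cF)/n$ converges. The proof is a reduction from the subgroup tests of Bowen, Chapman, Lubotzky, and Vidick.
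\end{abstract}

\section{Introduction}

Let $A$ and $P$ be matrices with entries in $\{0,1\}$, as all of our matrices will be. We say that $A$ {\em contains $P$ as a pattern} if $P$ can be obtained from $A$ by deleting rows and columns and changing ones to zeros. Otherwise $A$ {\em avoids} $P$. Write $e(A)$ for the number of ones in $A$ and $v(A)$ for its total number of rows and columns. For a set of patterns $\cF$ we let
$$
\ex(n,\cF)=\max\{e(A) \mid \text{$A$ is $n\times n$ and avoids every $P\in\cF$}\}
$$
and define the {\em F\"uredi--Hajnal limit} of $\cF$ to be
$$
c(\cF)=\lim_{n\to\infty}\frac{\ex(n,\cF)}{n}
$$
when it exists. We use $[n]$ for $\{1,2,\dots,n\}$ and $\#X$ for the cardinality of $X$.

The {\em graph} of $A$ is the bipartite graph whose vertices are the rows and columns of $A$ and whose edges are its ones. Each side of this graph is linearly ordered, and a copy of $P$ in $A$ is an embedding of graphs which respects the two sides and their orders. Call $P$ a {\em tree pattern} if its graph is a tree with at least one edge. For example,
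$$
P=\begin{pmatrix}1&0\\1&1\end{pmatrix}
$$
is a tree pattern, since its graph is a path with three edges. Here $\ex(n,\{P\})=2n-1$, so the limit is $2$.

The systematic study of $\ex(n,\cF)$ was begun by F\"uredi and Hajnal~\cite{fh}, who asked which patterns have linear extremal functions. Marcus and Tardos~\cite{mt} proved that permutation matrices do, and by a result of Klazar~\cite{kla} this settled the Stanley--Wilf conjecture. Other linear patterns, and sets of patterns, were studied by Tardos~\cite{tar} and Keszegh~\cite{kes}. Work on the limit itself has concentrated on estimates for permutation matrices; see the papers of Cibulka~\cite{cib}, Fox~\cite{fox}, and Geneson~\cite{gen}. Our concern is the more basic question of whether $c(\cF)$ can be calculated from $\cF$, at least numerically.

One can always approach the limit from below. The following proposition is a version of the superadditivity argument of Pach and Tardos~\cite{pt}.

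\begin{prop}
\label{sup}
Let $\cF$ be a set of tree patterns.
\begin{enumerate}
\item[(a)] The limit $c(\cF)$ exists in $[0,\infty]$ and equals $\sup_n \ex(n,\cF)/n$.
\item[(b)] If $\cF$ is closed under transposition then $c(\cF)=\sup 2e(A)/v(A)$, where $A$ ranges over all matrices avoiding $\cF$.
\end{enumerate}
\end{prop}
\begin{proof}
Since trees are connected, a block diagonal matrix avoids $\cF$ whenever its blocks do. So $\ex(n,\cF)$ is superadditive and (a) follows from Fekete's Lemma. In (b), taking $A$ square shows that the supremum is at least $c(\cF)$. Conversely, if $A$ avoids $\cF$ then so does the block diagonal matrix with blocks $A$ and $A^t$. This matrix is $v(A)\times v(A)$ and has $2e(A)$ ones.
\end{proof}

For unordered graphs the corresponding limit is expected to be very simple. If the smallest member of a set of forbidden trees has $j$ edges, then disjoint copies of $K_j$ together with the Erd\H{o}s--S\'os conjecture~\cite{erd} give the value $(j-1)/2$. Our main result shows that nothing of the kind is possible for matrices.

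\begin{thm}
\label{main}
There is an algorithm which, given a Turing machine $M$, produces a finite set $\cF$ of tree patterns and rational numbers $c_0<c_1$ with the following properties.
\begin{enumerate}
\item[(a)] If $M$ halts then $c(\cF)=c_1$.
\item[(b)] If $M$ does not halt then $c(\cF)\le c_0$.
\end{enumerate}
Consequently no algorithm, given $\epsilon>0$ and a finite set $\cF$ of tree patterns with linear extremal function, computes $c(\cF)$ to within $\epsilon$.
\end{thm}

Undecidability has appeared in related settings. Hatami and Norine~\cite{hn} proved it for linear inequalities between homomorphism densities, and Garrabrant and Pak~\cite{gp} for a question about the parity of the number of permutations avoiding a set of patterns. Both results concern exact statements, while Theorem~\ref{main} rules out approximation.

The closest earlier work, and our one external tool, is the undecidability theorem behind the disproof of the Aldous--Lyons conjecture. To state it, let $F(S)$ be the free group on a finite set $S$. A {\em test} is a triple $\cT=(S,K,\cA)$, where $K$ is a finite subset of $F(S)$ and $\cA$ is a collection of subsets of $K$. If $F(S)$ acts on a set $X$, then $x\in X$ {\em passes} $\cT$ provided
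$$
\{w\in K \mid wx=x\}\in\cA.
$$
The {\em value} of the test, $\val\cT$, is the supremum of the proportion of points which pass, taken over all actions on finite nonempty sets. The following theorem combines the papers of Bowen, Chapman, Lubotzky, and Vidick~\cite{bclv} and of Bowen, Chapman, and Vidick~\cite{bcv}, which build on~\cite{jnvwy}.

\begin{thm}[\cite{bclv,bcv}]
\label{tests}
There is an algorithm which, given a Turing machine $M$, produces a test $\cT$ and a rational number $\lambda\in(0,1]$ such that $\val\cT=1$ if $M$ halts and $\val\cT\le1-\lambda$ otherwise.\hfill\qed
\end{thm}

In those papers a subgroup test picks one of finitely many conditions of the above form at random, and the supremum is called its sofic value. We have imposed all conditions of positive probability at once. This cannot increase the value, and it preserves the value $1$.

Here is the difficulty in applying Theorem~\ref{tests}. A test asks which walks in a graph are closed, but a tree pattern cannot forbid a cycle directly. Worse, short cycles raise the density of a graph while giving it fewer subtrees. We deal with the first problem by coloring, and with the second by recording information in the order of the rows and columns along a path.

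We proceed as follows. Section~\ref{mod} replaces tests by an extremal problem for colored graphs in which no cycle needs to be forbidden. In Section~\ref{sig} we encode these graphs as matrices and define $\cF$. Section~\ref{dec} shows how to recover a colored graph from any matrix avoiding $\cF$ and completes the proof of Theorem~\ref{main}. The last section treats ordered graphs and rates of convergence, and records what remains open.

\section{Models}
\label{mod}

From now on fix a test $\cT=(S,K,\cA)$ and let $k=\#S$. By adding an unused generator to $S$ and the identity to $K$, adjusting $\cA$ accordingly, we may assume that $k\ge2$ and $K\neq\emptyset$. Let $R\ge1$ be an upper bound for the lengths of the reduced words in $K$, and let $B$ be the set of all elements of $F(S)$ of length at most $R$.

Our plan is to color the points of an action so that nearby points are equal precisely when their colors are, and then to have each point remember the colors around it. This device is familiar from the theory of limits of bounded degree graphs; see, for example,~\cite{hls}. Define a {\em type} to be a function $\tau:B\to[\#B]$ such that
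\begin{equation}
\label{type}
\{w\in K \mid \tau(w)=\tau(1)\}\in\cA.
\end{equation}
The {\em color} of $\tau$ is $\tau(1)$. A {\em label} is a triple $a=(\tau,s,\tau')$, where $\tau,\tau'$ are types, $s\in S\cup S^{-1}$, and
\begin{equation}
\label{comp}
\tau'(w)=\tau(ws)\quad\text{whenever $w,ws\in B$}.
\end{equation}
Its {\em reverse} $\ol a=(\tau',s^{-1},\tau)$ is also a label.

Consider a finite graph $G=(V,E)$ in which loops and multiple edges are permitted. Each edge, including each loop, can be traversed in two directions, which we call {\em darts}. We say that $G$ is a {\em model} if every vertex $x$ has been given a type $\tau_x$ and every dart a letter in $S\cup S^{-1}$ so that the following conditions hold.
\begin{enumerate}
\item[(M1)] If a dart from $x$ to $y$ has letter $s$, then $(\tau_x,s,\tau_y)$ is a label and the opposite dart has letter $s^{-1}$. We call $(\tau_x,s,\tau_y)$ the label of the dart.
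\item[(M2)] Distinct darts leaving the same vertex have distinct letters.
\item[(M3)] Distinct vertices at distance at most $R$ have types of different colors.
\end{enumerate}
Any subgraph of a model is a model. By (M2) all degrees are at most $2k$, and so $\#E\le k\cdot\#V$.

\begin{lem}
\label{models}
Let $\lambda\in(0,1]$ and set $\eta=\lambda/(R\cdot\#K)$.
\begin{enumerate}
\item[(a)] If $\val\cT=1$ then there are models with $\#E/\#V$ arbitrarily close to $k$.
\item[(b)] If $\val\cT\le1-\lambda$ then every model has $\#E\le(k-\eta)\cdot\#V$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), take $\epsilon\in(0,1/2)$ and an action on a finite set $X$ in which at most $\epsilon\cdot\#X$ points fail. For each $x\in X$ and $s\in S$ draw an edge from $x$ to $sx$, with letter $s$ in this direction and $s^{-1}$ in the other. Each point is within distance $R$ of fewer than $\#B$ other points. So we can greedily choose $\kappa:X\to[\#B]$ which separates distinct points at distance at most $R$. Put $\tau_x(w)=\kappa(wx)$ for $w\in B$.

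Now $\tau_x(w)=\tau_x(1)$ if and only if $wx=x$, so $\tau_x$ is a type whenever $x$ passes. Also $\tau_{sx}(w)=\kappa(wsx)=\tau_x(ws)$, which gives~\eqref{comp}. Thus deleting the points which fail leaves a model. It has at most $\#X$ vertices and at least $(1-2\epsilon)k\cdot\#X$ edges.

For (b), consider a nonempty model. By (M1) and (M2), the darts with a given letter $s\in S$ define a partial injection of $V$. Extend each of these arbitrarily to a permutation. This gives an action of $F(S)$ on $V$ and adds $\delta=k\cdot\#V-\#E$ new edges.

A reduced word $w=s_j\cdots s_1\in K$ and a vertex $x$ determine the walk $x_0=x$, $x_i=s_ix_{i-1}$. For fixed $w$ and $i$, the edge used at step $i$ determines $x$. So for all but at most $\delta R\cdot\#K$ vertices $x$, none of the walks given by $K$ uses a new edge. We claim that every such $x$ passes. Indeed, repeated use of~\eqref{comp} gives
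$$
\tau_{wx}(1)=\tau_{x_{j-1}}(s_j)=\tau_{x_{j-2}}(s_js_{j-1})=\dots=\tau_x(w).
$$
Since $wx$ is within distance $R$ of $x$ in the model, (M3) shows that $wx=x$ if and only if $\tau_x(w)=\tau_x(1)$. The claim now follows from~\eqref{type}. At least $\lambda\cdot\#V$ vertices fail, so $\delta R\cdot\#K\ge\lambda\cdot\#V$, as desired.
\end{proof}

\section{Signatures and encodings}
\label{sig}

In this section we turn models into matrices. Let $v_0,v_1,\dots,v_L$ be a walk in the graph of a matrix which never immediately retraces an edge. Then $v_{i-1}$ and $v_{i+1}$ are distinct and lie on the same side, so they can be compared. The {\em signature} of the walk is the word $\sigma=\sigma_1\dots\sigma_{L-1}$, where
$$
\sigma_i=\begin{cases}\up&\text{if $v_{i-1}<v_{i+1}$,}\\ \dn&\text{if $v_{i-1}>v_{i+1}$.}\end{cases}
$$
To illustrate, in the matrix $P$ of the introduction the path which visits row $1$, column $1$, row $2$, and column $2$ has signature $\up\up$. Traversing a walk backwards replaces $\sigma$ by the word $\ol\sigma$ given by
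\begin{equation}
\label{bar}
\ol\sigma_i=-\sigma_{L-i}.
\end{equation}
Passing from a pattern to a copy of it preserves signatures.

Number the labels from $1$ to $t$. If $a=(\tau,s,\tau')$ is the $i$th label, define the words
$$
U_a=\up^5\,(\dn\up)^i\,(\up\dn)^{t+1-i}
\quad\text{and}\quad
W_a=U_a\ \epsilon_a\ \ol{U_{\ol a}},
$$
where exponents denote repetition, and $\epsilon_a$ is $\up$ if $s\in S$ and $\dn$ if $s\in S^{-1}$. Then $\ol{W_a}=W_{\ol a}$, and $W_a$ has $\ell-1$ letters, where
$$
\ell=4t+16.
$$
We will use three properties of these words.
\begin{enumerate}
\item[(W1)] $W_a$ begins with $\up^5\dn$ and ends with $\up\dn^5$.
\item[(W2)] Apart from its final run, $W_a$ has no four consecutive minus signs.
\item[(W3)] The first $2t+5$ letters of $W_a$ determine $a$.
\end{enumerate}
The first and third are immediate. For the second, note that the part of $W_a$ between the initial $\up^5$ and the final $\dn^5$ consists of blocks $\up\dn$ and $\dn\up$ together with the single letter $\epsilon_a$.

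Given a model $G$, subdivide each of its edges into $\ell$ edges, and call the original vertices {\em hubs}. Since $\ell$ is even and at least $16$, the result is a simple bipartite graph in which no two hubs are adjacent. Each dart of $G$ becomes a walk of length $\ell$. An {\em encoding} of $G$ is a matrix having this graph in which every dart with label $a$ has signature $W_a$. The transpose of an encoding is again an encoding.

\begin{lem}
\label{exist}
Every model with at least one edge has an encoding $A$, and
$$
e(A)=\ell\cdot\#E\quad\text{and}\quad v(A)=\#V+(\ell-1)\cdot\#E.
$$
\end{lem}
\begin{proof}
Make all hubs rows. Because $\ol{W_a}=W_{\ol a}$, the two darts of an edge prescribe the same inequalities. Draw an arrow from $u$ to $u'$ for each prescribed inequality $u<u'$. It suffices to show that the arrows form no directed cycle. By (W1) no arrow enters a hub, so a directed cycle contains no hub. But once the hubs are removed, the arrows form a disjoint union of oriented paths. The two formulas are clear.
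\end{proof}

\begin{lem}
\label{hub}
Let $u$ be a vertex in the graph of an encoding.
\begin{enumerate}
\item[(a)] If $u$ has degree at least $3$, or is the first vertex of a path with signature $\up^5\dn$, then $u$ is a hub.
\item[(b)] If $u$ is a hub, then the signature of a path of length at most $\ell$ starting at $u$ is a prefix of some $W_a$.
\end{enumerate}
\end{lem}
\begin{proof}
Vertices which are not hubs have degree $2$. This proves (b) and the first part of (a). It also shows that every path is part of a concatenation of darts. So its signature is a factor of a word
$$
W_{a_1}*W_{a_2}*\cdots*W_{a_r},
$$
where each $*$ is the sign recorded on passing through a hub. By (W1) and (W2), the factor $\up\dn^5$ occurs in this word only as a suffix of one of the $W_{a_i}$. Hence a path with signature $\up\dn^5$ ends at a hub. Reversing the path finishes the proof.
\end{proof}

We can now define our patterns. Let $m=R\ell+2k+10$ and set
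$$
\cF=\{P \mid \text{$P$ is a tree pattern, $v(P)\le m$, and no encoding contains $P$}\}.
$$
This set is finite and closed under transposition, and every encoding avoids it.

\begin{lem}
\label{compute}
The set $\cF$ can be computed from $\cT$.
\end{lem}
\begin{proof}
Suppose an encoding of a model contains a tree pattern $P$ with $v(P)\le m$. The copy uses edges from fewer than $m$ of the subdivided edges, and these form a model together with their endpoints. So $P$ is contained in an encoding of a model with at most $m$ edges and $2m$ vertices. There are finitely many such models, and each has finitely many encodings. All of them can be listed.
\end{proof}

\section{Decoding}
\label{dec}

The aim of this section is to show that a matrix avoiding $\cF$ is essentially no denser than an encoding, and so to prove Theorem~\ref{main}. The only information we have about such a matrix is the following.
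\begin{quote}
$(*)$ Every subtree of its graph, not necessarily induced, with between $2$ and $m$ vertices has a copy in an encoding.
\end{quote}
All subtrees used below have at most $m$ vertices.

Call a vertex a {\em branch vertex} if it has degree at least $3$. Say that a matrix is {\em reduced} if its graph has minimum degree at least $2$ and a branch vertex in every component. A {\em thread} is a walk $v_0,\dots,v_L$ with $L\ge1$ and no repeated edge, in which $v_0$ and $v_L$ are branch vertices and the other vertices have degree $2$. It is {\em closed} if $v_0=v_L$ and {\em open} otherwise. In a reduced matrix each edge lies on exactly one thread, up to reversal.

Our first lemma rules out the short cycles mentioned in the introduction. The idea is to read a thread from both of its ends.

\begin{lem}
\label{thread}
Let $A$ be a reduced matrix avoiding $\cF$. Then every vertex has degree at most $2k$ and every thread has length at least $\ell$. Moreover, a thread of length $\ell$ has signature $W_a$ for a unique label $a$.
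\end{lem}
\begin{proof}
The degree bound follows by applying $(*)$ to a star. Next we show that no two branch vertices are adjacent. If they were then, the graph being bipartite, their edge together with two further edges at each end would form a tree. By Lemma~\ref{hub} (a), its copy would contain adjacent hubs, which is impossible.

Now let $v_0,\dots,v_L$ be a thread with signature $\sigma$. We have just seen that $L\ge2$.

\medskip
\noindent\textbf{Case 1:} the thread is open.

The only neighbor of $v_0$ on the thread is $v_1$. Let $j=\min\{L,\ell\}$ and apply $(*)$ to the path $v_0,\dots,v_j$ together with two more edges at $v_0$. By Lemma~\ref{hub},
\begin{equation}
\label{read}
\text{$\sigma_1\dots\sigma_{j-1}$ is a prefix of some $W_a$.}
\end{equation}
Suppose $L\le\ell$. Applying~\eqref{read} in both directions shows that $\sigma$ is a prefix of some $W_a$ and $\ol\sigma$ is a prefix of some $W_b$. If $\sigma$ had at most five letters, then both words would consist of plus signs, contradicting~\eqref{bar}. So $\ol\sigma$ begins with $\up^5\dn$, which means that $\sigma$ ends with $\up\dn^5$. By (W1) and (W2) this forces $\sigma=W_a$ and $L=\ell$.

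\medskip
\noindent\textbf{Case 2:} the thread is closed.

Here $L$ is even and $L\ge4$. Suppose $L\le\ell$. We enlarge the path $v_0,\dots,v_{L-1}$ to a tree whose copy must send $v_0$ to a hub. If $v_0$ has degree at least $4$, add two edges at $v_0$ which are not on the thread. If $v_0$ has degree $3$, then its remaining edge begins an open thread. By Case 1 that thread has length at least $\ell$, and by~\eqref{read} its first seven edges have signature $\up^5\dn$. Add these seven edges.

In either event $(*)$ and Lemma~\ref{hub} show that $\sigma_1\dots\sigma_{L-2}$ is a prefix of some $W_a$. By symmetry $\ol\sigma_1\dots\ol\sigma_{L-2}$ is a prefix of some $W_b$. If $L\le10$ then $i=L/2$ is at most both $5$ and $L-2$. So $\sigma_i=\ol\sigma_i=\up$, contradicting~\eqref{bar}. Thus $L\ge12$, the word $\ol\sigma$ begins with $\up^5\dn$, and $\sigma$ ends with $\up\dn^5$. It follows that the prefix $\sigma_1\dots\sigma_{L-2}$ of $W_a$ ends with $\up\dn^4$. By (W1) and (W2), the only occurrence of this factor in $W_a$ ends in position $\ell-2$. Hence $L=\ell$ and, since $\sigma_{L-1}=\dn$, we have $\sigma=W_a$.

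\medskip
In both cases the uniqueness of $a$ comes from (W3).
\end{proof}

Call a thread {\em tight} if it has length $\ell$, and call $a$ its label if its signature is $W_a$. Let $G(A)$ be the graph whose edges are the tight threads, up to reversal, and whose vertices are their endpoints. So the darts of $G(A)$ are the tight threads themselves.

\begin{lem}
\label{decode}
If $A$ is reduced and avoids $\cF$, then $G(A)$ can be given the structure of a model.
\end{lem}
\begin{proof}
Consider two distinct darts leaving a vertex $u$, with labels $(\tau,s,\rho)$ and $(\tau',s',\rho')$. They may be the two directions of one closed thread. Since $2t+6<\ell/2$, the first $2t+6$ edges of each, together with a third edge at $u$, form a tree. In its copy $u$ is a hub, and the two long legs follow distinct darts of the encoded model. By (W3) those darts have the same labels as ours. So (M1) and (M2) for the encoded model give $\tau=\tau'$ and $s\neq s'$.

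We may therefore give $u$ the type which is the first component of all the labels leaving it, and give each dart the letter in its label. Then (M2) holds. So does (M1), because reversing a thread with label $a$ gives one with label $\ol a$.

For (M3), let $u\neq u'$ be at distance $r\le R$ in $G(A)$. A shortest path between them gives a path of length $r\ell$ in the graph of $A$, which contains only one neighbor of $u$. Add two more edges at $u$ and apply $(*)$. The copy of the path starts at a hub, so it consists of $r$ consecutive darts and ends at a different hub. These darts have the same signatures, and hence the same labels, as the original threads. So the two hubs have the types of $u$ and $u'$. By (M3) for the encoded model, their colors differ.
\end{proof}

All that remains is a count.

\begin{proof}[Proof of Theorem~\ref{main}]
Given $M$, obtain $\cT$ and $\lambda$ from Theorem~\ref{tests}, then $\eta\in(0,1]$ from Lemma~\ref{models}, and $\cF$ from Lemma~\ref{compute}. For $x\ge1$ and $y\ge0$ let
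$$
\varphi(x,y)=1+\frac{x-1}{1+(\ell-1)x+y}.
$$
This function is strictly increasing in $x$, and it is strictly decreasing in $y$ when $x>1$. So the rational numbers
$$
c_1=2\varphi(k,0)\quad\text{and}\quad
c_0=2\max\{\varphi(k-\eta/2,\,0),\ \varphi(k,\,\eta/2)\}
$$
satisfy $2<c_0<c_1$. By Proposition~\ref{sup} (b), we need to estimate $2e(A)/v(A)$ for matrices $A$ avoiding $\cF$.

We begin with the upper bounds, for which we may assume $e(A)>v(A)$. Deleting a vertex of degree at most $1$, or a component which is a cycle, decreases $v(A)$ without decreasing $e(A)-v(A)$. It therefore increases $e(A)/v(A)$, and so we may also assume that $A$ is reduced.

Suppose $A$ has $N$ branch vertices and $T$ threads up to reversal, of which $T_0$ are tight. A thread of length $L$ has $L$ edges and $L-1$ interior vertices. Using Lemma~\ref{thread} we get
$$
e(A)-v(A)=T-N,\qquad v(A)\ge N+(\ell-1)T+(T-T_0),\qquad T\le kN.
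$$
Hence
\begin{equation}
\label{bound}
\frac{2e(A)}{v(A)}\le2\varphi\left(\frac TN,\frac{T-T_0}N\right)\le c_1.
\end{equation}
If $M$ does not halt, then Lemmas~\ref{decode} and~\ref{models} (b) give $T_0\le(k-\eta)N$. So either $T/N\le k-\eta/2$ or $(T-T_0)/N\ge\eta/2$. In both cases the middle term of~\eqref{bound} is at most $c_0$, which proves (b).

If $M$ halts, then Lemma~\ref{models} (a) supplies models with $x=\#E/\#V$ arbitrarily close to $k$. By Lemma~\ref{exist} they have encodings $A$, which avoid $\cF$ and satisfy
$$
\frac{2e(A)}{v(A)}=\frac{2\ell x}{1+(\ell-1)x}=2\varphi(x,0).
$$
Together with~\eqref{bound} this proves (a).

Finally, $\ex(n,\cF)\le c_1n$ in both cases, and an approximation to $c(\cF)$ with error less than $(c_1-c_0)/2$ would decide whether $M$ halts.
\end{proof}

\section{Ordered graphs and convergence}

An {\em ordered graph} is a simple graph with a linear order on its vertices, and subgraphs inherit the order. For a set $\cG$ of ordered graphs, let $\ex_<(n,\cG)$ be the largest number of edges in an ordered graph on $n$ vertices having no subgraph isomorphic to a member of $\cG$. If $\cG$ consists of trees with at least one edge, then placing graphs side by side shows, as in Proposition~\ref{sup}, that
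$$
c_<(\cG)=\lim_{n\to\infty}\frac{\ex_<(n,\cG)}n=\sup_n\frac{\ex_<(n,\cG)}n.
$$

\begin{thm}
No algorithm, given $\epsilon>0$ and a finite set $\cG$ of ordered trees with $c_<(\cG)<\infty$, computes $c_<(\cG)$ to within $\epsilon$.
\end{thm}
\begin{proof}
Regard each encoding as an ordered graph by putting its rows before its columns. Let $\cG$ consist of the ordered trees with between $2$ and $m$ vertices which occur in no encoding. It is computable by the proof of Lemma~\ref{compute}.

The path with vertices $x<y<z$ and edges $xy$, $yz$ belongs to $\cG$. So in an ordered graph avoiding $\cG$ no vertex has both a smaller and a larger neighbor, and such a graph is bipartite. Define signatures using its vertex order. The arguments of Section~\ref{dec} used only bipartiteness, property $(*)$, and the preservation of signatures by copies, so they apply without change. We conclude that $c_<(\cG)=c_1/2$ if $M$ halts and $c_<(\cG)\le c_0/2$ otherwise.
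\end{proof}

It also follows that one cannot tell how many values of the extremal function are needed to estimate its limit.

\begin{cor}
There is no computable function $N(\cF,\epsilon)$ with the following property: for every rational $\epsilon>0$ and every finite set $\cF$ of tree patterns with $c(\cF)<\infty$, some $n\le N(\cF,\epsilon)$ satisfies $\ex(n,\cF)\ge(c(\cF)-\epsilon)n$.
\end{cor}
\begin{proof}
By Proposition~\ref{sup} (a), the maximum of $\ex(n,\cF)/n$ over $n\le N(\cF,\epsilon)$ would be within $\epsilon$ of $c(\cF)$. This maximum can be found by exhaustive search, contradicting Theorem~\ref{main}.
\end{proof}

We end by noting what our argument does not settle. It uses many patterns at once, so it leaves open whether the limit can be computed for a single pattern. It also says nothing about permutation matrices or Stanley--Wilf limits, since our encodings need not avoid any fixed permutation. And while it excludes an algorithm which works for all $\cF$, it does not produce a particular $\cF$ for which $c(\cF)$ is an uncomputable real number.

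\end{document}
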